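\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\mathsf{Reg}}

\title{Strategizing against No-swap-regret Learners:\\ Checking the Vertices Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why can nobody beat the Stackelberg value against a learner with no swap regret? Deng, Schneider and Sivan proved that, in any bimatrix game, an optimizer's total gain over this value is at most a constant times the learner's swap regret. We give a short, elementary proof. The theorem is an average of a one-round inequality. That inequality is affine on each best-response region, so it need only be checked at finitely many vertices, where it is immediate. The proof uses no error bound, duality, limiting argument or nondegeneracy assumption. It also identifies the best possible constant in every game.
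\end{abstract}

\section{Introduction}

An \emph{optimizer} and a \emph{learner} play a bimatrix game for $T$ rounds. Let $V$ be the Stackelberg value, the most the optimizer can earn in one round by committing to a mixed strategy that the learner answers with a best response. \citet{DSS19} showed that $V$ is the per-round value of playing against a no-swap-regret learner. If no action of the learner is weakly dominated, the optimizer can secure $(V-\eps)T-o(T)$ against any no-regret algorithm. If the algorithm has no swap regret, no strategy earns him more than $VT+o(T)$.

The upper bound is the harder half, and its original proof had a gap that was later repaired. The obstacle is that a nearly optimal response may be far better for the optimizer than an exactly optimal one. How much machinery does it take to get past this?

\paragraph{Our results.}
We prove the upper bound (Theorem~7 in the revised version of their paper) in the strong form that their proof establishes. There is a constant $C$, depending only on the learner's utilities, such that on every transcript of every game
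\[
\text{optimizer's utility}\ \le\ VT+C\cdot(\text{learner's swap regret}).
\]
This is Theorem~\ref{thm:main}, our main theorem. The only tool is that a polytope is the convex hull of finitely many vertices, and the appendix proves this in one paragraph. The same argument gives the optimal value of $C$ (Proposition~\ref{prop:sharp}).

To complete the picture we also prove their other results on the Stackelberg value: the matching lower bound (Theorem~\ref{thm:lower}), and the upper bound under ordinary regret when the game is constant-sum (Theorem~\ref{thm:constant}) or the learner has two actions (Theorem~\ref{thm:two}). These three proofs follow theirs, except that the constant-sum case no longer needs the minimax theorem. Their results on mean-based learners are a separate matter and are not treated here.

\paragraph{Comparison to prior work.}
Grouping the rounds by the learner's action is an idea of \citet{DSS19}, and we keep it. It settles the case of zero swap regret. We know of four ways to pass to positive regret.
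\begin{enumerate}
\item \emph{An error bound.} \citet{DSS19} move the empirical distribution of play to a nearby one with zero swap regret. They control the distance by an inequality in the style of \citet{Hoffman52}, proved with projections, normal cones and compactness.
\item \emph{A limit.} One can let the average regret tend to zero, as with the optimistic Stackelberg value of \citet{Hartline26} or the asymptotic menus of \citet{ACS24}. Passing to the limit gives $VT+o(T)$, but does not by itself give the linear bound.
\item \emph{A perturbation.} \citet{LC25} obtain a linear bound by mixing in a strategy that makes the learner's action a strict best response; see also \citet{GHWX23}. Such a strategy exists only for undominated actions, and its existence comes from a separation theorem.
\item \emph{Duality.} A linear bound also follows from strong duality for the linear program of \citet{CK11}, much as in the Lagrangian relaxations of \citet{Zhang23}.
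\end{enumerate}
Each of these handles an inexact response by relating it to exact ones. Our proof has no such step. At a vertex, a response is either exactly optimal or bad by a fixed margin, so the troublesome nearly optimal responses never have to be examined.

\paragraph{Other related work.}
We have not seen the vertex check applied to this theorem, but the device is old. Setting a penalty from the smallest positive violation at a vertex is familiar from exact penalization \citep{LPL99}. Best-response regions and their vertices are standard in the study of commitment \citep{vSZ10,BBHP15}. Optimizing against a learner was first studied for auctions by \citet{BMSW18}. Swap regret is due to \citet{BM07}, and \citet{MMSS22} showed that low swap regret is also necessary for capping the optimizer at $V$ in all games.

\section{Model and Preliminaries}

\subsection{Games and equilibria}

The optimizer has a finite action set $\A$ and the learner has a finite action set $\B$. Their utilities $u_O,u_L:\A\times\B\to[-1,1]$ are extended linearly to mixed strategies. For $\alpha\in\Delta(\A)$ and $b\in\B$, define the \emph{gap}
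\[
r(\alpha,b)=\max_{c\in\B}u_L(\alpha,c)-u_L(\alpha,b)\ \ge 0 .
\]
We call $b$ a \emph{best response} to $\alpha$ if $r(\alpha,b)=0$.

\begin{definition}
The \emph{Stackelberg value} is $V=\max\{u_O(\alpha,b): r(\alpha,b)=0\}$. A pair attaining this maximum is a \emph{Stackelberg equilibrium}.
\end{definition}

Note that $-1\le V\le 1$. An action $b$ is \emph{weakly dominated} if some $\beta\in\Delta(\B\setminus\{b\})$ satisfies $u_L(a,\beta)\ge u_L(a,b)$ for every $a\in\A$. Only Theorem~\ref{thm:lower} excludes such actions.

\subsection{No-regret learning}

In round $t$ the players simultaneously choose $a^t\in\A$ and $b^t\in\B$. Both may randomize and adapt to the past. The optimizer's total utility is $U=\sum_{t=1}^T u_O(a^t,b^t)$. For a map $\pi:\B\to\B$, put
\[
\Reg(\pi)=\sum_{t=1}^T\big(u_L(a^t,\pi(b^t))-u_L(a^t,b^t)\big).
\]

\begin{definition}
The \emph{regret} $\Reg$ is the maximum of $\Reg(\pi)$ over constant maps, and the \emph{swap regret} $\Reg_{swap}$ is the maximum over all maps. A learner is \emph{no-regret} if $\E[\Reg]\le o(T)$ against every optimizer, and \emph{no-swap-regret} if $\E[\Reg_{swap}]\le o(T)$ against every optimizer.
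\end{definition}

It does not matter what feedback the learner receives.

\section{Playing against no-regret learners}

\subsection{Achieving Stackelberg equilibrium utility}

We start with two companion results. The proof of the main theorem in Section~\ref{sec:swap} does not use them.

\begin{theorem}\label{thm:lower}
Suppose the learner has no weakly dominated action. For every $\eps>0$, the optimizer has a non-adaptive strategy with $\E[U]\ge(V-\eps)T-o(T)$ against every no-regret learner.
\end{theorem}

\begin{proof}
We may assume $\eps\le2$ and $|\B|\ge2$. Let $(\alpha,b)$ be a Stackelberg equilibrium. Von Neumann's minimax theorem gives
\[
\kappa:=\max_{\alpha'\in\Delta(\A)}\min_{c\ne b}\big(u_L(\alpha',b)-u_L(\alpha',c)\big)
=\min_{\beta\in\Delta(\B\setminus\{b\})}\max_{a\in\A}\big(u_L(a,b)-u_L(a,\beta)\big),
\]
and the right side is positive because $b$ is not weakly dominated. Take a maximizer $\alpha'$, and draw each $a^t$ independently from $\alpha^*=(1-\frac\eps2)\alpha+\frac\eps2\alpha'$. Then $u_O(\alpha^*,b)\ge V-\eps$, and against $\alpha^*$ every $c\neq b$ pays the learner at least $\eps\kappa/2$ less than $b$ does.

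Let $W$ be the expected number of rounds with $b^t\ne b$. Since $a^t$ is independent of $b^t$, we have $\eps\kappa W/2\le\E[\Reg]$, so $W=o(T)$. For the same reason, $\E[U]\ge(V-\eps)T-2W$.
\end{proof}

\begin{theorem}\label{thm:constant}
If $u_O+u_L$ is constant, then $U\le VT+\Reg$ on every transcript. Hence $\E[U]\le VT+o(T)$ against a no-regret learner.
\end{theorem}

\begin{proof}
Let $\bar\alpha$ be the empirical distribution of $a^1,\dots,a^T$, and let $c$ be a best response to it. Replacing every $b^t$ by $c$ gains the learner exactly $\Reg$, so it costs the optimizer exactly $\Reg$. Thus $U-\Reg=T\,u_O(\bar\alpha,c)\le VT$.
\end{proof}

\subsection{No-swap-regret learning}\label{sec:swap}

We use one elementary fact, due to Minkowski and proved in the appendix.

\begin{lemma}\label{lem:vertices}
A bounded subset of $\R^d$ defined by finitely many weak affine inequalities is the convex hull of finitely many points, its \emph{vertices}.
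\end{lemma}

The lemma applies to the \emph{best-response regions}
\[
P_c=\{\alpha\in\Delta(\A): u_L(\alpha,c)\ge u_L(\alpha,c')\text{ for all }c'\in\B\},\qquad c\in\B,
\]
which cover $\Delta(\A)$. Let $X$ be the finite set of all their vertices. Let $\delta$ be the smallest positive value of $r$ on $X\times\B$ (or $\delta=2$ if there is none), and set $C=2/\delta$. This constant depends only on $u_L$.

\begin{theorem}[Main theorem]\label{thm:main}
For every game, every $T$ and every distribution over transcripts,
\[
\E[U]\ \le\ VT+C\cdot\max_{\pi:\B\to\B}\E[\Reg(\pi)] .
\]
In particular, $U\le VT+C\cdot\Reg_{swap}$ on every transcript, and against a no-swap-regret learner every optimizer, adaptive or not, has $\E[U]\le VT+o(T)$.
\end{theorem}

\begin{proof}
We claim that for all $\alpha\in\Delta(\A)$ and $b\in\B$,
\begin{equation}\label{eq:one}
u_O(\alpha,b)\ \le\ V+C\,r(\alpha,b).
\end{equation}
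If $\alpha$ is a vertex, then either $r(\alpha,b)=0$ and the left side is at most $V$, or $r(\alpha,b)\ge\delta$ and the right side is at least $V+2\ge1$. On a region $P_c$ we have $r(\alpha,b)=u_L(\alpha,c)-u_L(\alpha,b)$, so both sides of \eqref{eq:one} are affine in $\alpha$. The inequality therefore extends from the vertices of each region to the whole region, which proves the claim.

Now pick a round uniformly at random, independently of the transcript. Let $p_b$ be the probability that the learner plays $b$ in that round. Let $\alpha_b$ be the conditional distribution of the optimizer's action given this event (arbitrary if $p_b=0$), and let $\pi(b)$ be a best response to $\alpha_b$. By \eqref{eq:one},
\[
\E[U]=T\sum_{b}p_b\,u_O(\alpha_b,b)\ \le\ VT+C\,T\sum_b p_b\,r(\alpha_b,b)=VT+C\,\E[\Reg(\pi)].
\]
The two special cases follow by taking a point mass and by using $\Reg(\pi)\le\Reg_{swap}$.
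\end{proof}

\begin{theorem}\label{thm:two}
If the learner has two actions and is no-regret, then $\E[U]\le VT+o(T)$.
\end{theorem}

\begin{proof}
There are four maps $\pi$. The identity has $\Reg(\pi)=0$, and each constant map has $\Reg(\pi)\le\Reg$. For the transposition, $\Reg(\pi)$ is the sum of its values at the two constant maps. So $\max_\pi\E[\Reg(\pi)]\le2\max(0,\E[\Reg])$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The price of swap regret}

How much can the optimizer gain from one unit of swap regret? Since \eqref{eq:one} is decided at the vertices, they give the exact answer. Define
\[
C^*=\max\left(\{0\}\cup\left\{\frac{u_O(v,b)-V}{r(v,b)}\ :\ v\in X,\ b\in\B,\ r(v,b)>0\right\}\right).
\]

\begin{proposition}\label{prop:sharp}
In every game, $C^*$ is the smallest nonnegative constant that can replace $C$ in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
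By its definition, $C^*$ satisfies \eqref{eq:one} at every vertex. The rest of the proof of Theorem~\ref{thm:main} is unchanged.

Conversely, suppose $C^*>0$ is attained at $(v,b)$, and fix an integer $\tau$ with $1\le\tau\le T$. Let the players use $(v,b)$ for $\tau$ rounds and a Stackelberg equilibrium afterwards. Then $\E[U]=VT+C^*\tau\,r(v,b)$. No map $\pi$ gains in expectation during the equilibrium rounds, so $\max_\pi\E[\Reg(\pi)]\le\tau\,r(v,b)$. Hence no smaller constant works.
\end{proof}

Because $\tau$ is arbitrary, the constant remains sharp when the regret is sublinear in $T$.

\appendix
\section*{Appendix}
\subsection*{Proof of Lemma~\ref{lem:vertices}}

\begin{proof}
This is the textbook argument. Let $P$ be the set, and call $x\in P$ a vertex if no other point of $P$ makes exactly the same inequalities tight. There are finitely many subsets of the inequalities, hence finitely many vertices. If $x\in P$ is not a vertex, take another point $y\in P$ with the same tight inequalities. These stay tight along the line through $x$ and $y$, which meets $P$ in a closed bounded segment. At each endpoint of the segment a further inequality is tight, since otherwise the segment would extend past it. So $x$ is a convex combination of two points of $P$ with fewer slack inequalities. By induction on the number of slack inequalities, $x$ is a convex combination of vertices.
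\end{proof}

\end{document}
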